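# Causal decompositions with unmeasured allowable covariates: definition, sharp identification, and estimation through a weighting framework

Claude

*Autonomous unpublished manuscript*

**Abstract**

A causal decomposition splits a health disparity into the part that equalizing a targeted factor would remove and the part that would remain. Jackson identified these parts under exchangeability, positivity, and common support, with every allowable covariate measured. When an allowable covariate such as clinical need is missing, the data may determine neither the intervention nor the disparity. We find the exact joint identified set of the disparity, its reduction, and its residual when the outcome-allowable, target-allowable, and non-allowable covariates each have an unmeasured part. The result covers any categorical target and lets exchangeability, positivity, and common support for the target-allowables fail. Jackson's formula is the case in which the set is a point. For a broad class of sensitivity models we give explicit bounds, a weighting representation, and confidence limits that stay valid when the optimizing thresholds are misspecified. We also show that hidden allowables prevent point identification even when they are balanced across groups and confound nothing, and that exact bounds for general many-level models are NP-hard to compute.

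**Introduction**

Causal decomposition analysis estimates how far a disparity would shrink if a marginalized group received a targeted factor as a privileged group does. Jackson [1] made the value judgements in this question explicit by sorting covariates into three sets. Outcome-allowable covariates standardize the disparity. Target-allowable covariates guide the intervention. Non-allowable covariates serve only to control confounding. His main result identifies the decomposition by a g-formula and by weighting. Later work supplied multiply robust estimators [2,3].

Allowability is an ethical judgement, so a covariate can be allowable without being recorded. Omitting it changes the estimand, and existing sensitivity analyses cover only part of this problem. Park et al. [4] study omitted confounders in regression models. Shen et al. [5], the closest earlier work, admit a hidden target-allowable covariate, but they bound only the error in the final weight and do not standardize the disparity. Sharp bounds are known for unmeasured confounding when the intervention is fixed or identified [6-9].

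In this paper, all three covariate sets may be incomplete. Proposition 1 determines exactly which decompositions are then compatible with the data. Propositions 2 and 3 give explicit formulae, and Proposition 4 shows a computational obstacle to extending them. Proposition 5 concerns estimation. We then compare the results with existing bounds. Proofs are in the eAppendix.

**Motivating Example and Notation**

We keep the example of [1]. Let $R=1$ denote Black patients and $R=0$ white patients. The target $M$ is intensification of antihypertensive treatment, and $Y$ is uncontrolled hypertension at follow-up. Age and sex form the outcome-allowable set $A^y$. Baseline blood pressure and diabetes form the additional target-allowable set $A^m$. Education and insurance form the non-allowable set $N$, which is needed only when $R=1$.

Each set may have an unrecorded part, denoted $U^y$, $U^m$, and $U^n$. Examples are an innate trait judged allowable, a contraindication known to the clinician, and financial strain. Write

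$$A=(A^y,A^m),\quad X=(A,N),\quad \bar A^y=(A^y,U^y),\quad \bar A=(A,U^y,U^m),\quad \bar X=(\bar A,N,U^n).$$

We observe $O=(R,X,M,Y)\sim P$, where $X$ is a Euclidean vector with any distribution. The target has $k\ge2$ levels, and $\mathbf 1_M$ is its indicator vector. The outcome and the potential outcomes $Y(m)$ lie in a closed set $\mathcal Y\subseteq[0,1]$ containing 0 and 1. The symbols $P_r$ and $E_r$ condition on $R=r$. We write $Q_Z(\cdot\mid W)$ for a conditional quantile function among $R=1$, and $(z)_+=\max(z,0)$.

A *completion* is a joint law of $O$, the three hidden variables, and the potential outcomes, with $O\sim P$. Among $R=1$ it must satisfy $Y=Y(M)$ and $Y(m)\perp M\mid\bar X$ for each $m$. This independence costs nothing, because $U^n$ may contain the potential outcomes.

**Limits on Unmeasured Covariates**

*Four Probabilities*

We describe the influence of the hidden covariates through

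$$\pi=P(R=1\mid\bar A^y),\quad g=P(R=1\mid\bar A),\quad s_m=P_0(M=m\mid\bar A),\quad e_m=P_1(M=m\mid\bar X).$$

At values of $\bar A$ absent from the privileged group, the law does not determine $s$, and we count its choice as part of the completion. Let $\pi^\circ,g^\circ,s^\circ,e^\circ$ be the same probabilities given the measured covariates alone.

A completion is *admissible* if, almost surely,

$$\pi_-(A^y)\le\pi\le\pi_+(A^y),\qquad g_-(A,\pi)\le g\le g_+(A,\pi),\qquad s\in\mathcal S(A),\qquad e\in\mathcal E(X).\tag{1}$$

The limits are measurable. They satisfy $0<\pi_-\le\pi_+<1$ and $0\le g_-\le g_+\le1$, with $g_\pm$ continuous in $\pi$. The sets $\mathcal S$ and $\mathcal E$ are convex hulls of probability vectors $s^{(1)},\dots,s^{(J)}$ and $e^{(1)},\dots,e^{(J)}$. We require the observed probabilities to satisfy (1), taking any $s^\circ\in\mathcal S$ where it is undefined. Allowing $e_m=0$ lets positivity fail, and allowing $g=1$ lets common support fail.

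*Choosing the Limits*

The limits on $g$ are *absolute* if they do not depend on $\pi$. They are *relative* if $\operatorname{odds}(g_\pm)=r_\pm(A)\operatorname{odds}(\pi)$ for some $r_\pm\in[0,\infty]$. Absolute limits restrict the total hidden imbalance between groups. Relative limits restrict the imbalance that remains after standardization.

Following Tan [10], one can let the odds of $\pi,g,s_m,e_m$ differ from their observed values by factors of at most $\Gamma_y,\Lambda,\Gamma_0,\Gamma_1$, respectively. We call these *odds-ratio limits*. Only $\Gamma_1$ measures confounding. The other three parameters concern the definition of the disparity and the intervention.

We say that the target has *floor limits* if

$$\mathcal S=\{s:s_m\ge\underline s_m(A)\text{ for all }m\},\qquad \mathcal E=\{e:e_m\ge\underline e_m(X)\text{ for all }m\},$$

where $s,e$ range over probability vectors and the floors are nonnegative. For a binary target, every choice of $\mathcal S$ and $\mathcal E$ has this form. The floors implied by odds-ratio limits are

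$$\underline s_m=\frac{s_m^\circ}{s_m^\circ+\Gamma_0(1-s_m^\circ)},\qquad \underline e_m=\frac{e_m^\circ}{e_m^\circ+\Gamma_1(1-e_m^\circ)}.\tag{2}$$

**Sharp Disparity Decomposition**

*Definition*

Let $\omega(\pi)$ equal $1$, $\pi/P(R=1)$, or $(1-\pi)/P(R=0)$, according to whether the standard population is pooled, marginalized, or privileged. The estimands of [1], defined with the complete covariates, are built from

$$\theta_0=E\Big[\frac{(1-R)\omega(\pi)}{1-\pi}Y\Big],\quad \theta_1=E\Big[\frac{R\omega(\pi)}{\pi}Y\Big],\quad \theta_*=E\Big[\frac{R\omega(\pi)}{\pi}\sum_m s_mY(m)\Big].\tag{3}$$

The disparity is $\theta_1-\theta_0$, the reduction is $\theta_1-\theta_*$, and the residual is $\theta_*-\theta_0$. The *identified set* $\Theta$ consists of the vectors $(\theta_0,\theta_1,\theta_*)$ produced by admissible completions.

*Identification*

A *label* is a point $t=(t_1,t_2,t_3,t_4)\in[0,1]\times\{-,+\}\times\{1,\dots,J\}^2$. It selects the probabilities

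$$\pi=(1-t_1)\pi_-+t_1\pi_+,\qquad g=g_{t_2}(A,\pi),\qquad s=s^{(t_3)},\qquad e=e^{(t_4)}.$$

With these values, define $w=(w_0,w_1,w_*)$ and $\kappa$, as functions of $(O,t)$, by

$$w_0=\frac{(1-R)\omega(\pi)}{1-\pi}Y,\quad w_1=\frac{R\omega(\pi)}{\pi}Y,\quad w_*=w_1\frac{s_M}{e_M},\quad \kappa=\frac{R\omega(\pi)}{\pi}\sum_{m:e_m=0}s_m.$$

Here and below, $1/e_M$ is read as zero when $e_M=0$. Also define

$$\begin{aligned}H_h(O,t)={}&h_1(A^y,t_1)(R-\pi)+h_2(A,t_1,t_2,t_3)(R-g)\\&+(1-R)\,h_3(A,t_1,t_2,t_3)\cdot(\mathbf 1_M-s)+R\,h_4(X,t)\cdot(\mathbf 1_M-e),\end{aligned}$$

where $h$ ranges over bounded measurable functions that are continuous in $t_1$. A random label $T$, jointly distributed with $O$, is *calibrated* if $E H_h(O,T)=0$ for every $h$.

*Proposition 1 (the identified set).* Suppose that

$$E\sup_t\Big\{\frac R\pi\Big(1+\frac1{e_M}\Big)+\frac{1-R}{1-\pi}\Big\}<\infty.\tag{4}$$

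(a) The identified set is nonempty, compact, and convex, and equals

$$\Theta=\{Ew(O,T)+(0,0,z):\ T\text{ calibrated},\ 0\le z\le E\kappa(O,T)\}.\tag{5}$$

Every point is attained with $U^y=T_1$, $U^m=(T_2,T_3)$, and $U^n=T_4$.

(b) For every $c=(c_0,c_1,c_*)\in\mathbb R^3$,

$$\max_{\theta\in\Theta}c\cdot\theta=\inf_hE\Big[\max_t\big\{c\cdot w(O,t)+(c_*)_+\kappa(O,t)+H_h(O,t)\big\}\Big].\tag{6}$$

(c) If the limits on $g$ are relative, or if $\pi_-=\pi_+$, both statements hold with $t_1$ restricted to $\{0,1\}$.

Formula (6) gives sharp bounds on the disparity, reduction, and residual by minimizing a convex expected loss. In case (c), sixteen hidden classes suffice for a binary target, whatever the dimension of the hidden covariates. When $O$ also has finite support, (6) is a finite linear program.

Condition (4) holds automatically when $\pi$ and $e$ have finite odds-ratio limits, since $E[R/(\pi^\circ e_M^\circ)]\le k$. When all limits shrink to the observed probabilities, $w$ and $\kappa$ do not depend on the label. Jackson's positivity condition then gives $\kappa=0$, and (5) becomes his ratio-of-mediator-probability weighting formula.

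We next solve the optimization under floor limits. Put

$$\delta=1-\sum_m\underline s_m,\qquad \varepsilon=1-\sum_m\underline e_m,\qquad \beta_m=(s_m^\circ-\underline s_m)/\delta,$$

with $\beta=s^\circ$ if $\delta=0$. Let $L_\pm=\operatorname{odds}\{g_\pm(A,\pi^\circ)\}/\operatorname{odds}(g^\circ)$, with $(L_-,L_+)=(0,\infty)$ where $g^\circ=1$. For $v,b\in[0,1]$ define

$$\begin{aligned}\Phi_m(v\mid X)&=\min\{(\underline e_m+\varepsilon)v,\ e_m^\circ-\underline e_m(1-v)\},\\ \bar y_m(v\mid X)&=\inf\{y\in[0,1]:P_1(M=m,Y\le y\mid X)>\Phi_m(v\mid X)\},\\ I_m(b\mid X)&=\int_{1-b}^1\bar y_m(v\mid X)\,dv,\end{aligned}$$

with $\inf\emptyset=1$. The function $\bar y_m$ is the upper quantile bound familiar from confounding analyses [6,7]. Finally, let $E^\dagger Z=E[R\omega(\pi^\circ)Z/\pi^\circ]$.

*Proposition 2 (explicit bounds).* Assume floor limits. Assume also either that $\pi_-=\pi_+$, or that the standard population is the marginalized group and the limits on $g$ are absolute. Then $\theta_1=E^\dagger Y$, and the possible values of $\theta_*$ form an interval $[\theta^-,\theta^+]$. The endpoint $\theta^-$ is one minus the upper endpoint for the outcome $1-Y$.

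(a) For any $k$,

$$\theta^+=\max_bE^\dagger\sum_m\big\{\underline s_mI_m(1\mid X)+\delta I_m(b_m(X)\mid X)\big\}.\tag{7}$$

The maximum is over probability vectors $b(X)$ satisfying

$$L_-\beta_m\le E_1[b_m(X)\mid A]\le L_+\beta_m\quad\text{for all }m.\tag{8}$$

Here and in (b), restrictions involving $L_+$ are omitted where $L_+=\infty$.

(b) Let $M\in\{0,1\}$ and $D=\bar y_1(V\mid X)-\bar y_0(1-V\mid X)$, with $V$ an independent uniform variable. Let $b^*(A)$ be the point nearest to $P_1(D>0\mid A)$ in the interval

$$\big[\max\{L_-\beta_1,\,1-L_+\beta_0\},\ \min\{L_+\beta_1,\,1-L_-\beta_0\}\big].$$

Then

$$\theta^+=E^\dagger\Big[I_0(1\mid X)+\underline s_1D+\delta\int_{1-b^*(A)}^1Q_D(v\mid A)\,dv\Big].\tag{9}$$

(c) Take the floors (2) and $L_\pm=\Lambda^{\pm1}$, with finite parameters and every $e_m^\circ>0$. For bounded measurable thresholds $\eta=(\tau_m(A),\xi(X),\zeta_m(X))_m$, put

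$$\varphi_m(y)=\underline s_my+\delta(y-\tau_m-\xi)_+,\qquad\rho(z)=\max(z/\Lambda,\Lambda z).$$

Then, for any $k$, $\theta^+=\inf_\eta\Psi(\eta)$, where

$$\Psi(\eta)=E^\dagger\Big[\delta\xi+\sum_m\big\{(s_m^\circ-\underline s_m)\rho(\tau_m)+\varphi_m(\zeta_m)\big\}+\frac{\varphi_M(Y)-\varphi_M(\zeta_M)}{\underline e_M+\varepsilon1(Y\le\zeta_M)}\Big].\tag{10}$$

In (9), confounding moves each potential outcome as far upward as its limits permit. The two outcomes are paired in opposite rank order. The hidden allowable then directs treatment toward the patients with the largest differences. One completion does all three at once.

*Corollary (necessity).* Take a binary target and finite odds-ratio limits with $\Gamma_y=1$. Suppose all observed probabilities lie in $(0,1)$ and, among $R=1$, $Y$ is not almost surely a function of $(M,X)$. For every $\Lambda\ge1$, the reduction is point identified if and only if $\Gamma_0=\Gamma_1=1$.

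Thus randomizing the target within the marginalized group cannot replace measuring the allowables, even if the hidden ones are perfectly balanced.

There is also a closed form with hidden outcome-allowables under any standard population. Write $\pi^\circ=\lambda\pi_-+(1-\lambda)\pi_+$ with $\lambda\in[0,1]$, and set

$$\alpha=\lambda\pi_-/\pi^\circ,\qquad W_\pm=\omega(\pi_\mp)\pi^\circ/\pi_\mp.$$

*Proposition 3 (hidden outcome-allowables).* Let $M$ be binary, let $\mathcal E=\{e^\circ\}$ with $0<e_1^\circ<1$, and let $(g_-,g_+)=(0,1)$. Put $G=(\underline s_1-e_1^\circ)D+\delta(D)_+$, with $D$ as above. Then

$$\max_\Theta(\theta_*-\theta_1)=E\Big[W_-E_1(G\mid A^y)+(W_+-W_-)\int_{1-\alpha}^1Q_G(v\mid A^y)\,dv\Big].\tag{11}$$

The largest reduction is the same expression computed for $1-Y$.

For a target with many levels, adding ceilings to the floors changes the computational problem.

*Proposition 4 (hardness).* Let $k$ be part of the input, and let $\mathcal S$ be given by rational lower and upper limits on each $s_m$. Deciding whether a given rational number is a possible value of $\theta_*$ is NP-hard. This holds with a binary outcome, no measured covariates, and $\pi,g,e$ fixed at their observed values.

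*Estimation*

Every $h$ in (6) and every $\eta$ in (10) gives a valid upper bound. Errors in fitting them therefore make the bound conservative, a principle also used in [8,11]. For example, with fixed limits and bounded weights, one can fit $h$ on a separate sample and apply Hoeffding's inequality to the maximum in (6).

When the limits depend on estimated probabilities, we use a cross-fitted one-step estimator [12]. Consider Proposition 2(c) with the pooled standard. Let $\psi_{m1}(y)=y$ and $\psi_{m2}(y)=(y-\tau_m-\xi)_+$. Let the vector $Z$ list $\mathbf 1_M$ and the variables

$$Z_{mj}^\pm=1(M=m)\big(\pm\{\psi_{mj}(Y)-\psi_{mj}(\zeta_m)\}\big)_+,$$

and put $z(X)=E_1[Z\mid X]$. The conditional mean of the bracket in (10) is

$$F=\delta\xi+\sum_m\Big\{(s_m^\circ-\underline s_m)\rho(\tau_m)+\varphi_m(\zeta_m)+\frac{\underline s_mz_{m1}^++\delta z_{m2}^+}{\underline e_m}-\frac{\underline s_mz_{m1}^-+\delta z_{m2}^-}{\underline e_m+\varepsilon}\Big\}.$$

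By (2), this is a known smooth function of $(z,s^\circ)$ for fixed thresholds. Set $\mu(A^y)=E_1[F\mid A^y]$ and $d(A)=\operatorname{odds}(g^\circ)E_1[\nabla_sF\mid A]$, and define

$$f_\eta=\mu+\frac R{\pi^\circ}\{F+\nabla_zF\cdot(Z-z)-\mu\}+\frac{1-R}{\pi^\circ}\,d\cdot(\mathbf 1_M-s^\circ).\tag{12}$$

Split $n$ independent observations into a fixed number of equal folds. Outside each fold, fit thresholds $\hat\eta$, and then estimate $(\pi^\circ,s^\circ,z,\mu,d)$ at those thresholds. Evaluate (12) inside the fold. Let $\hat\theta$ and $\hat\sigma^2$ be the mean and variance of the $n$ resulting values.

*Proposition 5 (inference).* Suppose the true and fitted probabilities are bounded away from 0 and 1, and all fitted functions are uniformly bounded. Suppose the five estimates have $L^2$ errors $o_P(n^{-1/4})$. Suppose also that $\|\hat\eta-\eta\|_2=o_P(1)$ for some fixed $\eta$ with $\operatorname{Var}f_\eta>0$.

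(a) If $q$ is the standard normal quantile of level $p$, then $\liminf P(\theta^+\le\hat\theta+q\hat\sigma/\sqrt n)\ge p$. The thresholds need not be optimal.

(b) If also $\Psi(\hat\eta)-\theta^+=o_P(n^{-1/2})$ in each fold, then $\hat\theta$ is asymptotically linear for $\theta^+$ with influence function $f_\eta-\theta^+$. This is the nonparametric efficient influence function whenever $\theta^+$ is pathwise differentiable.

**A Closer Look at Existing Bounds**

*Weight-Range Bounds*

Shen et al. [5], following Zhao et al. [13], optimize a normalized weighted mean over a range of weights. Their model has one parameter and assumes less structure than (1). Suppose the disparity is unstandardized, the floors for $e$ are positive, and the range covers every $s_M/e_M$ allowed by (1). Their population interval then contains ours, because each admissible weight lies in that range and has mean one.

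The gap can be large. Let $Y=A^m$ be a fair binary variable, let $s_1^\circ=e_1^\circ=1/2$, and take $\Gamma_1=1$. The identified set for $\theta_*$ is $\{1/2\}$. The weight-range interval is $[1/(1+\Gamma_0),\Gamma_0/(1+\Gamma_0)]$. Table 1 shows that a gap can remain after requiring the weights to have mean one, even when hidden imbalance is unrestricted.

*Sharp Bounds for Confounding*

When $\delta=0$, formula (7) averages known arm-specific bounds [6-9], and we claim no novelty for that case. Wang [14] combines confounding with a shift between populations when transporting quantile effects of fixed treatments. In our problem the intervention is itself an unknown function of hidden covariates, constrained by the other group's data. This links the arms through (8), and a hidden outcome-allowable further links all three means in (3).

**Discussion**

Several ingredients of the proofs are classical. Replacing covariates by their scores follows Rosenbaum and Rubin [15], and splitting probabilities into extreme values follows Aumann and Maschler [16]. Formula (6) is a form of duality for moment models with latent variables [17]. The threshold $\xi$ comes from the Lai–Robbins bound on an expected maximum [18]. The extremal role of opposite rank order is also classical [19], and Proposition 4 parallels the hardness of joint mixability [20]. Our contribution is to show that the four probabilities can be treated together without losing sharpness, and to solve the resulting problem.

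We have considered one categorical target. When hidden outcome-allowables and confounding occur together under the pooled standard, (6) is exact but we have no closed form. The efficiency statement assumes sufficiently accurate thresholds and does not cover the full set $\Theta$. The limits (1) must come from substantive knowledge.

**Conclusion**

Investigators can designate covariates as allowable on ethical grounds, whether or not they were recorded, and determine exactly which decompositions their data and stated limits permit.

**Table 1. Bounds on the disparity reduction in a hypothetical population**

| $\Gamma_0$ | $\Gamma_1$ | $\Lambda$ | Identified set | Weight range, mean one | Weight range, normalized |
|---|---|---|---|---|---|
| 1 | 1 | any | 0.060 | 0.060 | 0.060 |
| 1.5 | 1 | 1 | [−0.010, 0.130] | [−0.030, 0.150] | [−0.041, 0.157] |
| 1.5 | 1 | ∞ | [−0.030, 0.150] | [−0.030, 0.150] | [−0.041, 0.157] |
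| 1.5 | 1.5 | 1 | [−0.089, 0.194] | [−0.131, 0.202] | [−0.137, 0.242] |
| 1.5 | 1.5 | ∞ | [−0.108, 0.202] | [−0.131, 0.202] | [−0.137, 0.242] |

There are no measured covariates, and $\Gamma_y=1$, $s_1^\circ=0.5$, $e_1^\circ=0.3$. Among $R=1$, the binary outcome has mean 0.3 when $M=1$ and 0.6 when $M=0$. The last two columns use the exact range of $s_m/e_m$ in each arm.

**References**

1. Jackson JW. Meaningful causal decompositions in health equity research. *Epidemiology*. 2021. arXiv:1909.10060.
2. Yu A, Elwert F. Nonparametric causal decomposition of group disparities. *Ann Appl Stat*. 2025.
3. Jackson JW, Chang T-H, Meche A, Nguyen TQ. Estimation strategies for causal decomposition analysis with allowability specifications. arXiv:2602.07825.
4. Park S, et al. Sensitivity analysis for causal decomposition analysis: assessing robustness toward omitted variable bias. arXiv:2205.13127.
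5. Shen AA, Visoki E, Barzilay R, Pimentel SD. A calibrated sensitivity analysis for weighted causal decompositions. *Stat Med*. 2025. arXiv:2407.00139.
6. Masten MA, Poirier A. Identification of treatment effects under conditional partial independence. *Econometrica*. 2018.
7. Dorn J, Guo K. Sharp sensitivity analysis for inverse propensity weighting via quantile balancing. *J Am Stat Assoc*. 2023.
8. Dorn J, Guo K, Kallus N. Doubly-valid/doubly-sharp sensitivity analysis for causal inference with unmeasured confounding. *J Am Stat Assoc*. 2025.
9. Levis AW, Kennedy EH, McClean A, Balakrishnan S, Wasserman L. Stochastic interventions, sensitivity analysis, and optimal transport. arXiv:2411.14285.
10. Tan Z. A distributional approach for causal inference using propensity scores. *J Am Stat Assoc*. 2006.
11. Ji W, Lei L, Spector A. Model-agnostic covariate-assisted inference on partially identified causal effects. arXiv:2310.08115.
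12. Chernozhukov V, et al. Double/debiased machine learning for treatment and structural parameters. *Econom J*. 2018.
13. Zhao Q, Small DS, Bhattacharya BB. Sensitivity analysis for inverse probability weighting estimators via the percentile bootstrap. *J R Stat Soc B*. 2019.
14. Wang P. Nested sensitivity envelopes for transported quantile treatment effects. arXiv:2605.09264.
15. Rosenbaum PR, Rubin DB. The central role of the propensity score in observational studies for causal effects. *Biometrika*. 1983.
16. Aumann RJ, Maschler M. *Repeated Games with Incomplete Information*. MIT Press; 1995.
17. Ekeland I, Galichon A, Henry M. Optimal transportation and the falsifiability of incompletely specified economic models. *Econ Theory*. 2010.
18. Lai TL, Robbins H. Maximally dependent random variables. *Proc Natl Acad Sci USA*. 1976.
19. Cambanis S, Simons G, Stout W. Inequalities for $Ek(X,Y)$ when the marginals are fixed. *Z Wahrsch Verw Gebiete*. 1976.
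20. Haus U-U. Bounding stochastic dependence, joint mixability of matrices, and multidimensional bottleneck assignment problems. *Oper Res Lett*. 2015.
21. Fan K. Minimax theorems. *Proc Natl Acad Sci USA*. 1953.
22. Karp RM. Reducibility among combinatorial problems. In: *Complexity of Computer Computations*. 1972.

**eAppendix.**

**Notation and Standard Facts.**

Conditional statements hold almost surely, and we often omit the argument $X$. We use two facts.

*Minimax theorem [21].* Let $K$ be a compact convex subset of a Hausdorff topological vector space, and let $K'$ be convex. If a real function on $K\times K'$ is concave and upper semicontinuous in its first argument and convex in its second, then $\max_K\inf_{K'}=\inf_{K'}\max_K$.

*Tail inequality.* If $B\in[0,1]$ has mean $b$, and a bounded variable $Z$ has quantile function $Q$, then

$$E[BZ]\le\int_{1-b}^1Q(v)\,dv.\tag{A1}$$

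For $0<b<1$, take expectations in $BZ\le cB+(Z-c)_+$ with $c=Q(1-b)$. The cases $b=0,1$ are immediate.

**Identification.**

*Proof of Proposition 1.*

Calibration is equivalent to the following identities, with the probabilities selected by $T$:

$$\begin{gathered}P(R=1\mid A^y,T_1)=\pi,\qquad P(R=1\mid A,T_1,T_2,T_3)=g,\\ E_0[\mathbf 1_M\mid A,T_1,T_2,T_3]=s,\qquad E_1[\mathbf 1_M\mid X,T]=e.\end{gathered}\tag{A2}$$

*Step 1: from a completion to a label.* Take an admissible completion. Put $T_1=(\pi-\pi_-)/(\pi_+-\pi_-)$, or zero if the limits coincide. Write the other probabilities as convex combinations

$$g=\sum_{i\in\{-,+\}}\lambda_ig_i,\qquad s=\sum_j\lambda_j's^{(j)},\qquad e=\sum_l\lambda_l''e^{(l)}.$$

Choosing the coefficients of least Euclidean norm makes them measurable functions of $\bar A$, $\bar A$, and $\bar X$, respectively. Given all variables of the completion, draw $T_2,T_3,T_4$ independently with these probabilities:

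| | $T_2=i$ | $T_3=j$ | $T_4=l$ |
|---|---|---|---|
| $R=1$ | $\lambda_ig_i/g$ | $\lambda_j'$ | $\lambda_l''e_M^{(l)}/e_M$ |
| $R=0$ | $\lambda_i(1-g_i)/(1-g)$ | $\lambda_j's_M^{(j)}/s_M$ | $1/J$ |

Each denominator is almost surely positive where it is used. For all $m,m'$, multiplication gives

$$\begin{aligned}P(R=1,T_2=i,T_3=j\mid\bar A)&=\lambda_i\lambda_j'g_i,\\ P(R=0,M=m,T_2=i,T_3=j\mid\bar A)&=\lambda_i\lambda_j'(1-g_i)s_m^{(j)},\\ P_1(M=m,T_2=i,T_3=j,T_4=l\mid\bar X,Y(m'))&=\lambda_i(g_i/g)\lambda_j'\lambda_l''e_m^{(l)}.\end{aligned}$$

Hence the four identities (A2) hold when we also condition on $\bar A^y,\bar A,\bar A,\bar X$, respectively. By iterated expectation, $T$ is calibrated.

Since $\pi$ is unchanged, $\theta_r=Ew_r$ for $r=0,1$. On $R=1$, the mean of $s^{(T_3)}$ given all original variables is $s$. We may therefore replace $s$ by $s^{(T_3)}$ in (3). The third identity above gives $P_1(M=m\mid\bar X,T,Y(m))=e_m^{(T_4)}$. By consistency, the terms of $\theta_*$ with $e_m^{(T_4)}>0$ sum to $Ew_*$. The other terms contribute between zero and $E\kappa$. Thus $\theta$ lies in the right side of (5).

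*Step 2: from a label to a completion.* Take a calibrated $T$ and $a\in[0,1]$. Set $U^y=T_1$, $U^m=(T_2,T_3)$, and $U^n=T_4$. By (A2), the limits (1) hold.

Let $\nu_m$ be the law of $Y$ given $(R=1,M=m,X,T)$ if $e_m>0$, and the Bernoulli$(a)$ law otherwise. Among $R=1$, put $Y(M)=Y$ and draw the other $Y(m)$ independently from $\nu_m$. Given $(X,T,M)$, the potential outcomes have law $\bigotimes_m\nu_m$, which does not depend on $M$. This is an admissible completion, and $\theta=Ew+(0,0,aE\kappa)$. So (5) holds. The same construction with constant hidden covariates shows that $\Theta$ is nonempty.

*Step 3: compactness and duality.* Let $K$ be the set of laws of $(O,T)$ with $O\sim P$. It is convex, tight, and weakly closed, hence compact.

Suppose $f(o,t)$ is measurable in $o$ and continuous in $t$, with $E\sup_t|f|<\infty$. Bounded continuous functions approximate $f$ in the norm $E\sup_t|\cdot|$, so integration of $f$ is continuous on $K$. This applies to $H_h$ and, by (4), to $w$ and $\kappa$. The calibrated laws therefore form a compact convex set, as does their image under $(Ew,E\kappa)$. By (5), $\Theta$ is compact and convex.

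The infimum of $EH_h$ over $h$ is zero for a calibrated law and $-\infty$ otherwise. Thus

$$\max_\Theta c\cdot\theta=\max_K\inf_hE\{c\cdot w+(c_*)_+\kappa+H_h\}.$$

Exchange the two operations by the minimax theorem. For fixed $h$, the maximum over $K$ is the expectation of the pointwise maximum over $t$. Indeed, a nearly maximizing label can be chosen measurably from a countable dense set. This proves (6).

*Step 4: two values of $T_1$.* If $\pi_-=\pi_+$, Step 1 already gives $T_1=0$. Suppose instead that the limits on $g$ are relative. Given $O$ and a calibrated $T$, draw $T_1'\in\{0,1\}$. Its probability of being 1 is $T_1\pi_+/\pi$ when $R=1$, and $T_1(1-\pi_+)/(1-\pi)$ when $R=0$. Let $\pi'$ be the endpoint that it selects.

By Bayes' rule, further conditioning on $T_1'$ multiplies the odds in the first two identities of (A2) by $\operatorname{odds}(\pi')/\operatorname{odds}(\pi)$. Those probabilities become $\pi'$ and $g_{T_2}(A,\pi')$. The last two identities are unaffected, because the draw depends only on $(R,A^y,T_1)$. None of the new probabilities depends on $T_1$, so $(T_1',T_2,T_3,T_4)$ is calibrated.

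Since $\omega$ is affine, $E[\omega(\pi')/\pi'\mid O,T]=\omega(\pi)/\pi$ on $R=1$. The analogous identity with denominators $1-\pi'$ and $1-\pi$ holds on $R=0$. Hence $Ew$ and $E\kappa$ are unchanged. Steps 2 and 3 apply to the smaller label space. ∎

*Remark 1.* If $\kappa\equiv0$ and $E\sup_t\|w\|<\infty$, the same proof covers unbounded outcomes.

*Proof of Proposition 2.*

Under either assumption, $\omega(\pi)/\pi=\omega(\pi^\circ)/\pi^\circ$. So $\theta_1=E^\dagger Y$ and $\theta_*=E^\dagger\sum_ms_mY(m)$.

*Step 1: upper bound.* Take an admissible completion, and let $u=P_1(Y(m)\le y\mid X)$. We have

$$P_1(M=m,Y\le y\mid X)=E_1[e_m1\{Y(m)\le y\}\mid X].$$

Since $\underline e_m\le e_m\le\underline e_m+\varepsilon$, this is at most $(\underline e_m+\varepsilon)u$ and at most $e_m^\circ-\underline e_m(1-u)$. It is therefore at most $\Phi_m(u)$. If $0\le y<Q_{Y(m)}(v\mid X)$, then $u<v$, and so $\bar y_m(v)\ge y$. Hence $Q_{Y(m)}(v\mid X)\le\bar y_m(v)$.

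Write $s=\underline s+\delta\tilde B$, where $\tilde B$ is a probability vector, equal to $\beta$ if $\delta=0$. Put $b(X)=E_1[\tilde B\mid X]$. By (A1),

$$E_1[s_mY(m)\mid X]\le\underline s_mI_m(1)+\delta I_m(b_m).$$

Where $0<g^\circ<1$, we have $E_0[\tilde B\mid A]=\beta$. Multiply $(1-g_+)g\le g_+(1-g)$ by $\tilde B_m$ and condition on $A$. This gives

$$(1-g_+)g^\circ E_1[b_m\mid A]\le g_+(1-g^\circ)\beta_m,$$

which is the upper restriction in (8). The lower restriction follows in the same way from $g\ge g_-$. Where $g^\circ=1$, (8) is vacuous. Thus (7) bounds $\theta_*$.

The feasible set in (7) contains $\beta$ and is closed, bounded, and convex in $L^2$ under $E^\dagger$. The objective is concave and norm-continuous, hence weakly upper semicontinuous. So the maximum is attained.

*Step 2: a coupling of all arms.* Fix a feasible $b$. Put $\gamma=(e^\circ-\underline e)/\varepsilon$, or $\gamma=e^\circ$ if $\varepsilon=0$. Given $X$, choose a joint law of two levels $B\sim b$ and $C\sim\gamma$ that minimizes $P(B=C)$. The lexicographically first minimizer is measurable in $(b,\gamma)$.

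This law cannot charge both a cell $(m,m)$ and a cell $(i,j)$ with $i,j\ne m$. Otherwise, moving equal mass from those cells to $(m,j)$ and $(i,m)$ would preserve the margins and lower $P(B=C)$. It follows that, for every $m$,

$$P(B=C=m\mid X)=(b_m+\gamma_m-1)_+.$$

So $(1\{B=m\},1\{C=m\})$ has the same law as $(1\{V>1-b_m\},1\{V\le\gamma_m\})$ for a uniform $V$. Draw $V_m$ from the conditional law of $V$ given these two indicators. Then each $V_m$ is uniform given $X$, and

$$\{B=m\}=\{V_m>1-b_m\},\qquad\{C=m\}=\{V_m\le\gamma_m\}.$$

*Step 3: attainment.* Draw $(R,A)$ from $P$. Among $R=1$, draw $N$ from its observed conditional law, and then the variables of Step 2. Set $Y(m)=\bar y_m(V_m)\in\mathcal Y$, draw $M$ with probabilities $\underline e+\varepsilon\mathbf 1_C$, and put $Y=Y(M)$. Then

$$P_1(M=m,V_m\le v\mid X)=\underline e_mv+\varepsilon\min(v,\gamma_m)=\Phi_m(v).$$

Thus $M$ has probabilities $e^\circ$. Given $M=m$, the variable $\Phi_m(V_m)$ is uniform on $[0,e_m^\circ]$. By the definition of $\bar y_m$, the outcome has its observed conditional law.

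Among $R=0$, draw $B\sim\beta(A)$, and then $M$ with probabilities $\underline s+\delta\mathbf 1_B$. These average to $s^\circ$. Draw the remaining observed variables from their law given $(R=0,A,M)$.

Take $U^y$ constant, $U^m=B$, and, among $R=1$, $U^n=(C,(V_m)_m)$. Exchangeability holds because the potential outcomes are functions of $\bar X$. Where $0<g^\circ<1$, the odds of $R=1$ given $(A,B=m)$ are $\operatorname{odds}(g^\circ)E_1[b_m\mid A]/\beta_m$, which satisfy the limits by (8). Elsewhere $g=g^\circ$. The completion is therefore admissible, with $s=\underline s+\delta\mathbf 1_B$.

Since $E_1[1(B=m)Y(m)\mid X]=I_m(b_m)$, its value of $\theta_*$ is the objective in (7). This proves (a). Replacing $Y$ by $1-Y$ gives $\theta^-$. Mixing the two extreme completions, with the mixing indicator included in $U^m$, gives every value between them.

*Step 4: binary targets.* Write $D(v)=\bar y_1(v)-\bar y_0(1-v)$, which is nondecreasing in $v$. Then

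$$I_1(b_1)+I_0(1-b_1)=I_0(1)+\int_{1-b_1}^1D(v)\,dv.\tag{A3}$$

Fix $a=E_1[b_1\mid A]$. By (A1), the conditional mean of the last integral is at most $\int_{1-a}^1Q_D(v\mid A)\,dv$. Equality holds when $b_1(X)$ is the conditional probability of belonging to the top fraction $a$ of $D$ given $A$, with ties broken at random.

This bound is concave in $a$ and is maximized at $P_1(D>0\mid A)$. Restriction (8) confines $a$ to the interval in (b). Since $\underline s_0+\underline s_1+\delta=1$, we obtain (9).

*Step 5: weighting form.* Consider

$$E^\dagger\sum_m\big[\underline s_mI_m(1)+\delta\{I_m(b_m)-\tau_mb_m+\beta_m\rho(\tau_m)\}\big].$$

Its infimum over bounded $\tau(A)$ is the objective in (7) if (8) holds where $\delta>0$, and is $-\infty$ otherwise. Where $\delta=0$, we may replace $b$ by $\beta$. By the minimax theorem, $\theta^+$ is the infimum over $\tau$ of the maximum over all probability vectors $b(X)$. That maximum is pointwise, and

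$$\max_b\sum_m\{I_m(b_m)-\tau_mb_m\}=\min_\xi\Big\{\xi+\sum_m\int_0^1(\bar y_m(v)-\tau_m-\xi)_+\,dv\Big\}.$$

The left side is at most the right side by the definition of $I_m$ and $\sum_mb_m=1$. For equality, take the smallest $\xi$ with $\sum_mP(\bar y_m(V)-\tau_m>\xi\mid X)\le1$. It is bounded and measurable, and the corresponding sum with weak inequalities is at least one. Choose each $b_m$ between its strict and weak tail probabilities so that $\sum_mb_m=1$. Consequently,

$$\theta^+=\inf_{\tau,\xi}E^\dagger\Big[\delta\xi+\sum_m\Big\{\delta\beta_m\rho(\tau_m)+\int_0^1\varphi_m(\bar y_m(v))\,dv\Big\}\Big].$$

In the completion of Step 3,

$$\int_0^1\varphi_m(\bar y_m(v))\,dv=\varphi_m(\zeta_m)+E_1\Big[1(M=m)\frac{\varphi_m(Y)-\varphi_m(\zeta_m)}{\underline e_m+\varepsilon1(V_m\le\gamma_m)}\,\Big|\,X\Big].$$

The function $\varphi_m$ is nondecreasing. Replacing $1(V_m\le\gamma_m)$ by $1(Y\le\zeta_m)$ can therefore only increase the right side. It leaves the right side unchanged when $\zeta_m=\bar y_m(\gamma_m)$. This proves (10). ∎

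*Proof of the Corollary.* Let $\theta^\circ=E^\dagger\sum_ms_m^\circ E_1[Y\mid M=m,X]$, which is an admissible value. If $\Gamma_0=\Gamma_1=1$, both endpoints equal $\theta^\circ$. In general, taking $a=\beta_1$ in Step 4 gives

$$\begin{aligned}\theta^+-\theta^\circ\ge{}&E^\dagger\sum_ms_m^\circ\{I_m(1)-E_1[Y\mid M=m,X]\}\\&+E^\dagger\Big[\delta\Big\{\int_{1-\beta_1}^1Q_D(v\mid A)\,dv-\beta_1E_1[D\mid A]\Big\}\Big].\end{aligned}$$

Both terms are nonnegative. The function $\bar y_m$ is the observed quantile function composed with the increasing bijection $\Phi_m/e_m^\circ$ of $[0,1]$.

If $\Gamma_1>1$, this bijection exceeds the identity on $(0,1)$. It strictly raises the mean of each nondegenerate outcome law, so the first term is positive. If $\Gamma_0>1$, then $\delta>0$ and $0<\beta_1<1$. With positive probability, $D(v)$ is a sum of two nondecreasing functions that are not both constant. The second term is then positive. ∎

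*Proof of Proposition 3.* Put $\Delta=Y(1)-Y(0)$ and $W=\omega(\pi)\pi^\circ/\pi$. Since $e=e^\circ$,

$$\theta_*-\theta_1=E\big[E_1\{W(s_1-e_1^\circ)\Delta\mid A^y\}\big].$$

Here $0\le W_-\le W\le W_+$ and $E_1[W\mid A^y]=\omega(\pi^\circ)=\alpha W_++(1-\alpha)W_-$.

Each $Y(m)$ has conditional quantile function $\bar y_m$, so $\Delta$ and $D$ have the same mean given $X$. Apply (A1) to $1(\Delta>c)Y(1)$ and $1(\Delta\le c)Y(0)$, and use (A3). This gives $E_1[(\Delta-c)_+\mid X]\le E_1[(D-c)_+\mid X]$ for every $c$. Hence $D$ dominates $\Delta$ in convex order given $X$.

Let $G(x)=(\underline s_1-e_1^\circ)x+\delta(x)_+$. For any bounded $c(A^y)$,

$$W(s_1-e_1^\circ)\Delta\le Wc+W_-\{G(\Delta)-c\}+(W_+-W_-)(G(\Delta)-c)_+.$$

The last two terms are convex in $\Delta$, so replacing $\Delta$ by $D$ cannot lower their mean. Taking $c$ to be a conditional $(1-\alpha)$-quantile of $G(D)$ gives the upper bound (11).

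For attainment, among $R=1$ set $Y(1)=\bar y_1(V)$ and $Y(0)=\bar y_0(1-V)$, and draw $M\sim e^\circ$ independently of $V$ given $X$. Put $U^n=V$ and $U^m=1(D>0)$. Let $U^y=1$ on the top fraction $\alpha$ of $G(D)$ given $A^y$, breaking ties at random, and let $U^y=0$ otherwise.

Among $R=0$, generate $U^m=B$ and the data as in Step 3 of the proof of Proposition 2. Independently given $A^y$, draw $U^y$ as Bernoulli with probability $\lambda(1-\pi_-)/(1-\pi^\circ)$. Bayes' rule gives $\pi=\pi_-$ when $U^y=1$ and $\pi=\pi_+$ otherwise. With $s_1=\underline s_1+\delta U^m$, this completion is admissible and attains (11). Replacing $Y$ by $1-Y$ reverses the sign of $\theta_*-\theta_1$. ∎

*Proof of Proposition 4.* It is NP-complete to decide whether positive integers $n_1,\dots,n_k$ can be divided into two sets with equal sums [22]. Given such integers, take $\mathcal Y=\{0,1\}$ and $\pi=g=1/2$, with

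$$e_m=\frac1k,\qquad P_1(Y=1\mid M=m)=\frac12,\qquad s_m^\circ=\frac{n_m}{\sum_jn_j},\qquad \frac12s_m^\circ\le s_m\le\frac32s_m^\circ.$$

Let $Y=0$ among $R=0$. In any admissible completion, $P_1(Y(m)=1)=1/2$ because $e$ is constant. Also $E_1s_m=s_m^\circ$ because $g$ is constant. Hence $\theta_*=\sum_mE_1[s_mY(m)]\le3/4$.

Equality forces $s_m=3s_m^\circ/2$ on $\{Y(m)=1\}$. The mean of $s_m$ then forces $s_m=s_m^\circ/2$ on $\{Y(m)=0\}$. Since $\sum_ms_m=1$, the set $\{m:Y(m)=1\}$ almost surely carries half of $\sum_mn_m$.

Conversely, given an equal division, let a fair coin $U^m$, independent of $R$, choose one side. Set $(Y(m),s_m)=(1,3s_m^\circ/2)$ on that side and $(0,s_m^\circ/2)$ on the other. Draw $M$ from $e$ when $R=1$ and from $s$ when $R=0$. This completion is admissible and has $\theta_*=3/4$. ∎

**Estimation.**

*Proof of Proposition 5.* Condition on the data outside one fold. Let $z,F,\mu,d$ denote the true quantities at $\hat\eta$. Norms of functions of $X$ are taken under $P_1$. Using $\Psi(\hat\eta)=E\mu$ and $E[RF\mid A^y]=\pi^\circ\mu$, we obtain

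$$\begin{aligned}E\hat f-\Psi(\hat\eta)={}&E[(1-\pi^\circ/\hat\pi)(\hat\mu-\mu)]\\&+E\Big[\frac R{\hat\pi}\{\hat F+\nabla_z\hat F\cdot(z-\hat z)+\nabla_s\hat F\cdot(s^\circ-\hat s)-F\}\Big]\\&+E\Big[\frac1{\hat\pi}\{(1-R)\hat d-R\nabla_s\hat F\}\cdot(s^\circ-\hat s)\Big].\end{aligned}$$

The first term is a product of errors. The second is a Taylor remainder, and $F$ has bounded second derivatives under our assumptions. In the third, we may subtract $(1-R)d-R\nabla_sF$ inside the braces, since it has mean zero given $A$. That term is then also a product of errors. If $r_n$ is the sum of the five $L^2$ errors, Cauchy–Schwarz gives

$$|E\hat f-\Psi(\hat\eta)|\le Cr_n^2.\tag{A4}$$

The functions $Z$, $F$, and $\nabla F$ are Lipschitz in the thresholds, and conditional expectation is an $L^2$ contraction. Thus $\|\hat f-f_\eta\|_2=o_P(1)$. Chebyshev's inequality in each fold now gives

$$\hat\theta=\overline\Psi+\frac1n\sum_{i=1}^n\{f_\eta(O_i)-Ef_\eta\}+o_P(n^{-1/2}),$$

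where $\overline\Psi$ averages $\Psi(\hat\eta)$ over folds. Also $\hat\sigma^2\to\operatorname{Var}f_\eta$ in probability. Since $\overline\Psi\ge\theta^+$, the central limit theorem proves (a).

Under (b), continuity of $\Psi$ gives $Ef_\eta=\Psi(\eta)=\theta^+$, and the same display proves asymptotic linearity. For efficiency, let $dP_u=(1+u\chi)\,dP$, with $\chi$ bounded and of mean zero. The five nuisance functions change by $O(u)$. Apply (A4) under $P_u$, using their values under $P$ as the estimates. This yields

$$\theta^+(P_u)\le\Psi_{P_u}(\eta)=\theta^+(P)+uE[f_\eta\chi]+O(u^2)$$

for both signs of $u$. If $\theta^+$ is pathwise differentiable, its derivative must therefore be $E[f_\eta\chi]$. Bounded scores are dense in the nonparametric tangent space, so $f_\eta-\theta^+$ is the efficient influence function. ∎
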